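\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{The Invariant Density for Random Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the random combination of the Gauss map and the R\'enyi map has an invariant probability density of bounded variation. It consists of a substitution, a telescoping sum and Helly's selection theorem. It also shows that the density is decreasing and gives explicit upper and lower bounds for it.
\end{abstract}

\maketitle

\section{Introduction}
In 2015 Kalle, Kempton and Verbitskiy (\cite{KKV17}) introduced a dynamical system that produces semi-regular continued fractions at random. At each step it applies the Gauss map with probability $p$, and otherwise the backward continued fraction map of R\'enyi. The second map has an indifferent fixed point at $0$ and preserves the infinite measure $dx/x$. Nevertheless, the main theorem of \cite{KKV17} (Theorem 3.2 there; we follow the numbering of the arXiv version) states that for every $0<p<1$ the random system has an invariant probability density $h_p$ of bounded variation.

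That theorem was deduced from a general result of Inoue (\cite{Ino12}) on random maps that have countably many branches and expand on average. A covering argument then showed that $h_p$ is bounded away from zero, and mixing was obtained from the Ionescu-Tulcea and Marinescu Theorem. Later work has also gone through quasi-compactness of the transfer operator. Bahsoun, Ruziboev and Saussol (\cite{BRS20}) and Taylor-Crush (\cite{Tay19}) studied this operator on spaces of differentiable functions by estimating its second iterate, and Kalle, Matache, Tsujii and Verbitskiy (\cite{KMTV22}) proved that $h_p$ is $C^\infty$. A recent account can be found in \cite{ST25}.

In this article we construct $h_p$ from two observations. The iterates of the constant density are decreasing functions, so their variation is the difference of their values at $0$ and at $1$. In this difference the series defining the transfer operator telescopes to a single term. Together these give the full theorem, along with the bounds $\frac{p}{1+p}\le h_p\le\frac{1+p}{p}$. No expansion or distortion estimate, covering argument or spectral theory is needed.

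The ingredients have classical precedents. The closest is the work of Lasota and Yorke on piecewise convex maps (\cite{LY82}), where the transfer operator preserves decreasing functions and it is enough to control their value at $0$; see \cite{CL26} for random maps of this kind. Our operator does not preserve decreasing functions, because the Gauss map reverses orientation. We use instead the functions $(1+tx)^{-2}$, familiar from the Brod\'en--Borel--L\'evy formula (see \cite{IK02}). For the Gauss map alone, the telescoping is the usual route to the three-term functional equation (see \cite{LZ01}). For mixing we use a cone of the type introduced by Liverani, Saussol and Vaienti (\cite{LSV99}), together with Doeblin's device of removing a fixed amount of mass at each step, as is done for expanding maps in \cite{KKM19}.

The article is arranged as follows. Section 2 fixes the notation, and Section 3.1 contains the entire proof of the main theorem. The remainder is not needed for that proof, and shows that the other known properties of $h_p$ can also be reached directly. In Section 3.2 we prove uniqueness, mixing and exponential decay of correlations with explicit constants, and in Section 4 we determine the smoothness of $h_p$.

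\section{The random map}

\subsection{Definition of the map}
The Gauss map and the R\'enyi map act on $[0,1]$ by
\[ T_0x=\frac1x \ (\mathrm{mod}\ 1), \qquad T_1x=\frac1{1-x}\ (\mathrm{mod}\ 1), \]
with $T_00=T_11=0$. Fix $0<p<1$ and put $q=1-p$. Let $\sigma$ be the left shift on $\Omega=\{0,1\}^{\mathbb N}$, and let $m_p$ be the Bernoulli measure that gives weight $p$ to the symbol $0$. The random system is the skew product
\[ R:\Omega\times[0,1]\to\Omega\times[0,1],\qquad R(\omega,x)=(\sigma\omega,T_{\omega_1}x). \]
We write $\lambda$ for Lebesgue measure on $[0,1]$, $\int f$ for $\int_0^1 f\,d\lambda$, and $\bigvee f$ for the variation of $f$ on $[0,1]$. The words increasing and decreasing are meant in the weak sense.

\subsection{The transfer operator}
The inverse branches of $T_0$ and $T_1$ are, respectively,
\[ u_k(x)=\frac1{k+x}\quad\text{and}\quad v_k(x)=\frac{k-1+x}{k+x},\qquad k\ge1. \]
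Define
\begin{equation}\label{q:L}
P_0f(x)=\sum_{k\ge1}\frac{f(u_k(x))}{(k+x)^2},\qquad
P_1f(x)=\sum_{k\ge1}\frac{f(v_k(x))}{(k+x)^2},\qquad
\mathcal L=pP_0+qP_1 .
\end{equation}
These operators are positive and take bounded functions to bounded functions. A change of variables on each branch gives $\int_BP_if=\int_{T_i^{-1}B}f$ for $f\in L^1(\lambda)$ and Borel sets $B$. In particular $\int\mathcal Lf=\int f$ and $\|\mathcal Lf\|_1\le\|f\|_1$. Splitting according to the value of $\omega_1$, we see that the measure $m_p\otimes f\lambda$ gives the set $R^{-1}(D\times B)$ mass $m_p(D)\big(p\int_BP_0f+q\int_BP_1f\big)$. In other words,
\begin{equation}\label{q:push}
R_*(m_p\otimes f\lambda)=m_p\otimes(\mathcal Lf)\lambda .
\end{equation}
Thus $m_p\otimes f\lambda$ is $R$-invariant if and only if $\mathcal Lf=f$ almost everywhere.

\section{Invariant densities}

\subsection{Existence}
Consider the probability densities $f_n=\mathcal L^n1$, $n\ge0$.

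\begin{lemma}\label{l:dec}
Each $f_n$ is decreasing.
\end{lemma}

\begin{proof}
For $t\ge0$ let $\phi_t(x)=(1+tx)^{-2}$. Substitution gives
\begin{equation}\label{q:phi}
\frac{\phi_t(u_k(x))}{(k+x)^2}=\frac1{(k+t+x)^2},\qquad
\frac{\phi_t(v_k(x))}{(k+x)^2}=\frac1{\big(k+(k-1)t+(1+t)x\big)^2}.
\end{equation}
Both are positive multiples of functions $\phi_s$ with $s\ge0$. Since $f_0=\phi_0$, by induction each $f_n$ is a countable sum of positive multiples of such functions, all of which are decreasing.
\end{proof}

\begin{lemma}\label{l:tel}
If $f$ is bounded, then $\mathcal Lf(0)-\mathcal Lf(1)=pf(1)+qf(0)$.
\end{lemma}

\begin{proof}
In both series in (\ref{q:L}), the $k$-th term at $x=1$ equals the $(k+1)$-st term at $x=0$. Only the first terms at $x=0$ remain, and these are $f(1)$ and $f(0)$.
\end{proof}

\begin{theorem}\label{t:main}
For every $0<p<1$ there is a probability measure $\mu_p\ll\lambda$ with a density $h_p$ of bounded variation, such that $m_p\otimes\mu_p$ is $R$-invariant. Moreover, $h_p$ is decreasing,
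\[ \bigvee h_p\le\frac1p\qquad\text{and}\qquad \frac p{1+p}\le h_p\le\frac{1+p}p . \]
\end{theorem}

\begin{proof}
Put $V_n=f_n(0)-f_n(1)$. As $f_n$ is a decreasing probability density, $f_n(1)\le1$. So by Lemma~\ref{l:tel},
\[ V_{n+1}=qV_n+f_n(1)\le qV_n+1 . \]
Since $V_0=0$, this gives $V_n\le\frac1p$, and hence $0\le f_n\le1+\frac1p$, for all $n$.

The averages $g_N=\frac1N(f_0+\dots+f_{N-1})$ are therefore decreasing and uniformly bounded. By Helly's selection theorem, a subsequence converges at every point to a decreasing function $h_p$. We have $\int g_N=1$ and $\mathcal Lg_N-g_N=\frac1N(f_N-f_0)\to0$. Dominated convergence, applied to the integral and to the series (\ref{q:L}), gives $\int h_p=1$ and $\mathcal Lh_p=h_p$ at every point. By (\ref{q:push}), the measure $m_p\otimes\mu_p$ with $\mu_p=h_p\lambda$ is invariant.

Finally, for $f=h_p$ Lemma~\ref{l:tel} reads
\begin{equation}\label{q:ends}
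p\,h_p(0)=(1+p)\,h_p(1).
\end{equation}
Combined with $h_p(1)\le1\le h_p(0)$ and $\bigvee h_p=h_p(0)-h_p(1)$, this gives the stated bounds.
\end{proof}

This proves Theorem 3.2 of \cite{KKV17}, and also Propositions 3.3 and 3.4 there, which say that $h_p$ is bounded and bounded away from zero.

\subsection{Properties of the invariant measure}
Let $\mathcal C$ be the convex cone of functions $f:[0,1]\to[0,\infty)$ such that $f(x)$ is decreasing and $x^2f(x)$ is increasing. Define a linear operator $Q$ by
\[ Qf=\mathcal Lf-\frac p4\int f . \]

\begin{lemma}\label{l:cone}
The operator $Q$ maps $\mathcal C$ into itself.
\end{lemma}

\begin{proof}
Let $f\in\mathcal C$, and put $F(x)=x^2f(x)$ and $c=\frac14\int f$. We show that $P_1f$ and $P_0f-c$ both lie in $\mathcal C$. Since $v_k$ is increasing, the terms of the series for $P_1f$ are decreasing, while those of
\[ x^2P_1f(x)=F(v_1(x))+\sum_{k\ge2}\Big(\frac x{k-1+x}\Big)^2F(v_k(x)) \]
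are increasing. So $P_1f\in\mathcal C$.

Now let $g=P_0f$. Since $u_k$ is decreasing and $x/(k+x)^2$ is increasing on $[0,1]$,
\[ g(x)=\sum_{k\ge1}F(u_k(x))\ \text{ is decreasing and }\ xg(x)=\sum_{k\ge1}\frac{x}{(k+x)^2}f(u_k(x))\ \text{ is increasing.} \]
Comparison with an upper Riemann sum gives
\[ g\ge g(1)=\sum_{k\ge1}\frac1{(k+1)^2}f\Big(\frac1{k+1}\Big)\ge\frac12\sum_{k\ge1}\Big(\frac1k-\frac1{k+1}\Big)f\Big(\frac1{k+1}\Big)\ge 2c . \]
Hence for $x<y$ we have
\[ y^2g(y)-x^2g(x)\ge(y-x)\,yg(y)\ge2c\,y(y-x)\ge c\,(y^2-x^2), \]
and so $g-c\in\mathcal C$.
\end{proof}

\begin{prop}\label{p:decay}
Let $\rho=\sqrt{1-p/4}$. If $f$ has bounded variation and $\int f=0$, then
\[ \|\mathcal L^nf\|_1\le6\rho^n\bigvee f\qquad\text{for all }n\ge0. \]
\end{prop}

\begin{proof}
For $\psi\in\mathcal C$ we have $Q^n\psi\ge0$ by Lemma~\ref{l:cone}, so $\|Q^n\psi\|_1=\int Q^n\psi=\rho^{2n}\int\psi$. On functions with integral zero, $Q^n$ and $\mathcal L^n$ agree.

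Suppose first that $f$ is Lipschitz with constant $A$, so that $|f|\le A$. The functions $\psi_1=A(3-x)+f$ and $\psi_2=A(3-x)$ satisfy $\psi_i\ge A$ and $-2A\le\psi_i'\le0$ almost everywhere. Therefore both lie in $\mathcal C$. Both have integral $\frac52A$, so
\[ \|\mathcal L^nf\|_1=\|Q^n\psi_1-Q^n\psi_2\|_1\le5A\rho^{2n}. \]

In general, let $V=\bigvee f$, extend $f$ by the value $f(1)$ to the right of $1$, and let $\tilde f(x)$ be the average of $f$ over $[x,x+\delta]$. Then $\tilde f$ is Lipschitz with constant $V/\delta$. Since $\int_0^1|f(x+t)-f(x)|\,dx\le tV$ for $t>0$, we have $|\int\tilde f|\le\|f-\tilde f\|_1\le\delta V/2$. Applying the first case to $\tilde f-\int\tilde f$ gives
\[ \|\mathcal L^nf\|_1\le\delta V+5\rho^{2n}V/\delta . \]
Take $\delta=\rho^n$.
\end{proof}

The next theorem recovers the decay of correlations and the mixing found in \cite{KKV17}.

\begin{theorem}\label{t:mixing}
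The measure $\mu_p$ is the only absolutely continuous probability measure whose product with $m_p$ is $R$-invariant, and $R$ is mixing for $m_p\otimes\mu_p$. If $f$ has bounded variation and $g\in L^\infty(\lambda)$, then
\begin{multline*}
\Big|\int f(x)\,g(T_{\omega_n}\cdots T_{\omega_1}x)\,d(m_p\otimes\mu_p)-\int f\,d\mu_p\int g\,d\mu_p\Big|\\
\le6\Big(1+\frac2p\Big)\rho^n\,\|g\|_\infty\bigvee f .
\end{multline*}
\end{theorem}

\begin{proof}
Let $f^*=(f-\int f\,d\mu_p)h_p$. By (\ref{q:push}), the left hand side equals $|\int g\,\mathcal L^nf^*|$. We have $\int f^*=0$ and $\bigvee f^*\le(\sup h_p+\bigvee h_p)\bigvee f\le(1+\frac2p)\bigvee f$, so the inequality follows from Proposition~\ref{p:decay}.

The same proposition, applied to $f-h_p\int f$, shows that $\mathcal L^nf\to h_p\int f$ in $L^1(\lambda)$ for $f$ of bounded variation. Such functions are dense and $\|\mathcal L\|_1\le1$, so the convergence holds for all $f\in L^1(\lambda)$. This gives uniqueness.

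For mixing, take a cylinder $C=[c_1\cdots c_\ell]\subset\Omega$ and a Borel set $B\subset[0,1]$. The map $R^\ell$ sends the restriction of $m_p\otimes\mu_p$ to $C\times B$ to the measure $m_p(C)\,(m_p\otimes f\lambda)$, where $f=P_{c_\ell}\cdots P_{c_1}(1_Bh_p)$ has integral $\mu_p(B)$. So for every measurable set $E\subset\Omega\times[0,1]$, as $n\to\infty$,
\begin{align*}
(m_p\otimes\mu_p)\big((C\times B)\cap R^{-n}E\big)&=m_p(C)\,\big(m_p\otimes(\mathcal L^{n-\ell}f)\lambda\big)(E)\\
&\to m_p(C)\,\mu_p(B)\,(m_p\otimes\mu_p)(E).
\end{align*}
The sets $C\times B$ form a generating semi-algebra, so $R$ is mixing.
\end{proof}

\begin{remark}
The Central Limit Theorem and the Large Deviation Principle in \cite{KKV17} are quoted from \cite{ANV15}, once $\mathcal L$ is known to have a spectral gap on functions of bounded variation. We have nothing to add to that step, but the gap follows from Proposition~\ref{p:decay} and the usual Lasota--Yorke computation, which we have not needed so far. Let $w_0=px^2$, $w_1=q(1-x)^2$ and $r=\max\{p,q\}$. Then $\mathcal Lf=\sum_k\big((w_0f)\circ u_k+(w_1f)\circ v_k\big)$, with $w_0+w_1\le r$ and $|w_0'|+|w_1'|\le2$. Using a common partition whose mesh tends to zero, we get
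\[ \bigvee\mathcal Lf\le\bigvee(w_0f)+\bigvee(w_1f)\le r\bigvee f+2\|f\|_1 . \]
If $\int f=0$, iteration and Proposition~\ref{p:decay} give
\[ \bigvee\mathcal L^nf\le\big(r^n+12n\max\{r,\rho\}^{n-1}\big)\bigvee f, \]
which is the spectral gap.
\end{remark}

\section{Further Questions and Comments}
It was conjectured in \cite{KKV17} that $h_p$ is smooth, but probably not real-analytic. Smoothness was established in \cite{KMTV22}. Both statements can also be read off from (\ref{q:phi}).

\begin{prop}
The density $h_p$ is $C^\infty$ on $[0,1]$ and real-analytic on $(0,1]$. Its Taylor series at $0$ has radius of convergence zero.
\end{prop}

\begin{proof}
By (\ref{q:phi}), $\mathcal L\phi_t$ is the sum of $q\phi_{t+1}$ and positive multiples of functions $\phi_s$ with $s\le1$. So $f_n=\sum_jc_j\phi_{t_j}$ with $c_j>0$, $0\le t_j\le n$ and $\sum_jc_j=f_n(0)\in[1,1+\frac1p]$. Put $M_{m,n}=\sum_jc_jt_j^m$. Differentiating term by term,
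\begin{equation}\label{q:der}
\frac{(-1)^mf_n^{(m)}(x)}{(m+1)!}=\sum_j\frac{c_jt_j^m}{(1+t_jx)^{m+2}}\le\min\big\{M_{m,n},\,x^{-m}f_n(x)\big\}.
\end{equation}
The description of $\mathcal L\phi_t$ gives
\[ M_{m,n+1}\le q\sum_jc_j(t_j+1)^m+f_{n+1}(0)\le qM_{m,n}+\sum_{i<m}\binom miM_{i,n}+1+\frac1p . \]
As $q<1$, induction on $m$ shows that $\sup_nM_{m,n}<\infty$ for every $m$. Thus the $f_n$, and their averages $g_N$, are bounded in every $C^m$. By the Arzel\`a--Ascoli theorem, the subsequence defining $h_p$ converges in every $C^m$, so $h_p$ is $C^\infty$. From (\ref{q:der}) we get $|h_p^{(m)}(x)|\le(m+1)!\,x^{-m}h_p(x)$, which gives analyticity on $(0,1]$.

Lastly, the expansion of $f_{n+m}$ contains the terms $q^mc_j\phi_{t_j+m}$, so $M_{m,n+m}\ge(qm)^m$ for all $n$. Taking $x=0$ in (\ref{q:der}), averaging and passing to the limit gives $|h_p^{(m)}(0)|\ge(m+1)!\,(qm)^m$. Hence the Taylor series diverges for all $x\ne0$.
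\end{proof}

We know of no closed formula for $h_p$ when $0<p<1$. Equation (\ref{q:ends}) does give the exact value $1+\frac1p$ for the ratio of its maximum to its minimum, which shows how the density degenerates as $p\to0$. Can $h_p(1)$ itself be computed?

\begin{thebibliography}{KMTV22}

\bibitem[ANV15]{ANV15}
R.~Aimino, M.~Nicol and S.~Vaienti.
Annealed and quenched limit theorems for random expanding dynamical systems.
\emph{Probab. Theory Related Fields} 162 (2015), 233--274.

\bibitem[BRS20]{BRS20}
W.~Bahsoun, M.~Ruziboev and B.~Saussol.
Linear response for random dynamical systems.
\emph{Adv. Math.} 364 (2020), 107011.

\bibitem[CL26]{CL26}
H.~Cui and J.~Lepp\"anen.
Exponential loss of memory for random Lasota--Yorke convex maps with local average expansion.
arXiv:2610.25037, 2026.

\bibitem[IK02]{IK02}
M.~Iosifescu and C.~Kraaikamp.
\emph{Metrical Theory of Continued Fractions}.
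Kluwer, Dordrecht, 2002.

\bibitem[Ino12]{Ino12}
T.~Inoue.
Invariant measures for position dependent random maps with continuous random parameters.
\emph{Studia Math.} 208 (2012), 11--29.

\bibitem[KKM19]{KKM19}
A.~Korepanov, Z.~Kosloff and I.~Melbourne.
Explicit coupling argument for non-uniformly hyperbolic transformations.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019), 101--130.

\bibitem[KKV17]{KKV17}
C.~Kalle, T.~Kempton and E.~Verbitskiy.
The random continued fraction transformation.
\emph{Nonlinearity} 30 (2017), 1182--1203. arXiv:1507.05782.

\bibitem[KMTV22]{KMTV22}
C.~Kalle, V.~Matache, M.~Tsujii and E.~Verbitskiy.
Invariant densities for random continued fractions.
\emph{J. Math. Anal. Appl.} 512 (2022), 126163.

\bibitem[LSV99]{LSV99}
C.~Liverani, B.~Saussol and S.~Vaienti.
A probabilistic approach to intermittency.
\emph{Ergodic Theory Dynam. Systems} 19 (1999), 671--685.

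\bibitem[LY82]{LY82}
A.~Lasota and J.~A.~Yorke.
Exact dynamical systems and the Frobenius--Perron operator.
\emph{Trans. Amer. Math. Soc.} 273 (1982), 375--384.

\bibitem[LZ01]{LZ01}
J.~Lewis and D.~Zagier.
Period functions for Maass wave forms. I.
\emph{Ann. of Math.} 153 (2001), 191--258.

\bibitem[ST25]{ST25}
S.~Suzuki and H.~Takahasi.
Annealed and quenched representations of the Gauss-R\'enyi measure by ``periodic points''.
arXiv:2509.03009, 2025.

\bibitem[Tay19]{Tay19}
T.~Taylor-Crush.
On the regularity and approximation of invariant densities for random continued fractions.
arXiv:1912.01976, 2019.

\end{thebibliography}
\end{document}
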